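# Congruences in the local Langlands correspondence for tamely ramified groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a tamely ramified, quasi-split reductive group over a non-Archimedean local field whose residual characteristic $p$ is odd and prime to the order of the Weyl group. We show that Kaletha's correspondence between cuspidal parameters and cuspidal $L$-packets preserves and reflects congruences, for every prime $\ell\ne p$ and modulo every ideal of $\overline{\mathbb Z}_\ell$. If $\ell$ is also prime to the order of the Weyl group, congruent parameters have packets with the same reduction. For small $\ell$, this last statement is false.

---

Let $F$ be a non-Archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Write $\mathcal W_F\supset I\supset P$ for its Weil, inertia and wild inertia groups. Let $G$ be a quasi-split connected reductive $F$-group with absolute Weyl group $\Omega_G$. We assume that $G$ splits over a tamely ramified extension and that $p\nmid 2|\Omega_G|$. Fix a prime $\ell\neq p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_\ell$. Put $\mathcal O=\overline{\mathbb Z}_\ell$, with maximal ideal $\mathfrak P$.

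By a *cuspidal parameter* we mean an $L$-homomorphism $\varphi:\mathcal W_F\to{}^LG(\overline{\mathbb Q}_\ell)$ whose image is finite and lies in no proper parabolic subgroup. (We use a finite Galois form of ${}^LG$.) For each inner form $G'$ of $G$, Kaletha [15], [17] attaches to $\varphi$ a cuspidal representation $\pi(\varphi,G')$ of $G'(F)$ of finite length. Its irreducible components form the packet $\Pi(\varphi,G')$. We use the normalization of [10].

Let $\mathfrak a$ be a proper ideal of $\mathcal O$. Let $\mathcal A_G$ be the ring of $\widehat G$-invariant functions on the moduli scheme of parameters over $\mathcal O$ [4], [7]. We write $\varphi_1\equiv\varphi_2\pmod{\mathfrak a}$ if $f(\varphi_1)-f(\varphi_2)\in\mathfrak a$ for all $f\in\mathcal A_G$. For $\mathfrak a=\mathfrak P$, this means that the semisimplified reductions of the $\varphi_i$ are conjugate [7, VIII.3].

For irreducible cuspidal representations, we write $\pi_1\equiv\pi_2\pmod{\mathfrak a}$ if they have $\mathcal O$-valued matrix coefficients $c_1,c_2$ with $c_i(1)=1$ and $c_1\equiv c_2\pmod{\mathfrak a}$.

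**Main Theorem.** *Let $\varphi_1,\varphi_2$ be cuspidal parameters and $\mathfrak a$ a proper ideal of $\mathcal O$. Then*
$$
\varphi_1\equiv\varphi_2 \pmod{\mathfrak a}\quad\Longleftrightarrow\quad \pi_1\equiv\pi_2\pmod{\mathfrak a}\ \text{ for some }\pi_i\in\Pi(\varphi_i,G).
$$
*The implication $\Leftarrow$ also holds for the packets on any inner form of $G$.*

Let $[\pi]_\ell$ denote the semisimplified reduction of $\pi$ modulo $\mathfrak P$.

**Corollary.**

1. *We have $\varphi_1\equiv\varphi_2\pmod{\mathfrak P}$ if and only if $[\pi(\varphi_1,G)]_\ell$ and $[\pi(\varphi_2,G)]_\ell$ have a common irreducible component.*
2. *Suppose $\ell\nmid|\Omega_G|$, and let $G'$ be an inner form of $G$. Then $\varphi_1\equiv\varphi_2\pmod{\mathfrak P}$ if and only if $[\pi(\varphi_1,G')]_\ell=[\pi(\varphi_2,G')]_\ell$.*

The proof reduces to depth zero in a twisted Levi subgroup. There we introduce an explicit ring $\mathcal B_1$ of Weyl-invariant functions and show that it measures congruences on both sides. On the group side, this rests on an integrality property of Deligne–Lusztig characters. On the Galois side, it comes from flat descent along a scheme of regular elements. Neither argument restricts $\ell$.

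For small $\ell$, congruent parameters may come from non-isomorphic tori. This is why part (2) of the Corollary needs a hypothesis: it fails for $\mathrm U_3$ and $\ell=3$ (4.7). The hypothesis on $p$ is the one under which Kaletha's construction reaches all cuspidal parameters. We prove nothing for smaller $p$, nor for $\ell=p$. In particular, we recover the known results on $\mathrm{GL}_n$ only for odd $p>n$.

For $\mathrm{GL}_n$ and $\mathfrak a=\mathfrak P$, the Main Theorem is due, for all $p$, to Vignéras [28] and Bushnell–Henniart [2]. The case of general $\mathfrak a$ follows from Helm–Moss [14], and inner forms are treated modulo $\ell$ in [21]. For classical groups, see [5] at banal primes, and [12] for the transfer of congruences to $\mathrm{GL}_N$. For arbitrary groups, the parameters of Fargues–Scholze [7] satisfy the implication $\Leftarrow$ by construction. Cotner–Feng [3] compare these with Kaletha's parameters, in general on a subgroup of finite index in $\mathcal W_F$. That approach does not give the implication $\Rightarrow$.

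Our plan of reducing to depth zero follows [2], and measuring congruences by Gelfand–Graev endomorphisms follows [14]. We quote the constructions of Yu and Kaletha without proof. What we use from them is stated in 2.1, 3.2, 4.1 and 4.2.

## 1. Finite reductive groups

This section supplies two integrality statements. The second is known for good $\ell$ [20], after earlier work in [1], and the duality argument in its proof is taken from those papers. We need it for all $\ell\neq p$.

### 1.1

Let $\mathsf G$ be a connected reductive group over $\mathbb F_q$, with Frobenius $\mathsf F$. Let $\mathsf T$ be a maximally split maximal torus, with cocharacter lattice $Y$ and Weyl group $W$. Then $\mathsf F$ acts on $Y$ as $q\delta$, with $\delta$ of finite order.

Fix an isomorphism $\overline{\mathbb F}_q^\times\cong\mathbb Z_{(p)}/\mathbb Z$, so that $\mathsf T=Y_{(p)}/Y$. A torus of type $w\in W$ has group of rational points $T_w=\mathsf T^{w\mathsf F}$, and there is a surjection
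$$
Y\longrightarrow T_w,\qquad \nu\longmapsto(qw\delta-1)^{-1}\nu. \tag{1.1.1}
$$
A character $\theta$ of $T_w$ thus gives a character of $Y$, whose $W$-orbit is its geometric conjugacy class [6, §5]. So $b(\theta)$ is defined for $b\in\mathcal O[Y]^W$. By [6, 6.3, 7.7], there is a unique central element $z_b\in\overline{\mathbb Q}_\ell[\mathsf G^{\mathsf F}]$ which acts by $b(\theta)$ on the components of each Deligne–Lusztig character $R^\theta_w$.

### 1.2

**Proposition.** *For all $b\in\mathcal O[Y]^W$, we have $z_b\in\mathcal O[\mathsf G^{\mathsf F}]$.*

*Proof.* The regular character equals $|\mathsf G^{\mathsf F}|_p^{-1}\sum\epsilon_{\mathsf G}\epsilon_{\mathsf S}R_{\mathsf S}^\theta$, summed over all rational maximal tori $\mathsf S$ and all characters $\theta$ of $\mathsf S^{\mathsf F}$ [6, 7.5]. Let $g=su$ be a Jordan decomposition and let $\mathsf L$ be the connected centralizer of $s$. For the rest of the proof, $W,\delta,T_w$ refer to $\mathsf L$. By the character formula [6, 4.2], the coefficient of $g^{-1}$ in $z_b$ is $\pm|\mathsf G^{\mathsf F}|_p^{-1}$ times
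$$
\frac1{|W|}\sum_{w\in W}\operatorname{sgn}(w)\,Q_w(u)\,n(w),\qquad n(w)=\frac1{|T_w|}\sum_\theta b(\theta)\theta(s).
$$
Here $Q_w$ is the Green function of $\mathsf L$.

Green functions are twisted traces of Frobenius on the cohomology of Springer fibres, for all $p$ and $q$ [22, Theorem 5.5]. The Frobenius eigenvalues are algebraic integers. Hence $\operatorname{sgn}(w)Q_w(u)$ is an $\mathcal O$-linear combination of functions $\chi(w\delta)$, where $\chi$ is a character of the finite group $W\rtimes\langle\delta\rangle$. We may replace it by one such function. We may also take $b$ to be the sum of a $W$-orbit $O\subset Y$.

Let $Y_s\subset Y_{(p)}$ be the inverse image of $s^{-1}$. It is $W$-stable, because $s$ is central in $\mathsf L$. By (1.1.1), $n(w)$ is the number of $y\in Y_s$ with $qw\delta y-y\in O$. Put
$$
D_y=\{v\in W\delta: qvy-y\in O\}.
$$
This is a union of double cosets of the stabilizer $W_y$, and it is empty for almost all $y$. Our sum becomes
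$$
\sum_{y\in W\backslash Y_s}\chi(h_y),\qquad h_y=|W_y|^{-1}\sum_{v\in D_y}v.
$$
Let $L$ be a stable lattice in a space $E$ affording $\chi$. The operator $h_y$ maps $E$ into $E^{W_y}$. On that subspace it equals $\sum_{v\in D_y/W_y}v$, and so it preserves $L^{W_y}$. Therefore $\chi(h_y)\in\mathcal O$. ∎

### 1.3

Suppose that the dual group $\mathsf G^*$ has simply connected derived group. The centre of $\mathsf G$ is then connected, and geometric conjugacy classes correspond to semisimple classes $s$ of $\mathsf G^{*\mathsf F}$.

Let $e\in\mathcal O[\mathsf G^{\mathsf F}]$ be the idempotent of a non-degenerate character $\psi$ of a Sylow $p$-subgroup. By [6, §10], the series of $s$ has exactly one member $\chi_s$ containing $\psi$, and $\psi$ occurs there once. Its degree is $|\mathsf G^{\mathsf F}|_{p'}\,\mathrm{St}(s)^2/|C(s)|$, where $\mathrm{St}$ is the Steinberg character of $\mathsf G^{*\mathsf F}$ and $C(s)$ is the centralizer in that group. The *Bessel function* $j_s(g)=\chi_s(ege)$ is a matrix coefficient of $\chi_s$, with $j_s(1)=1$.

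**Proposition.** *For each $g\in\mathsf G^{\mathsf F}$, there exists $b\in\mathcal O[Y]^W$ such that $j_s(g)=b(s)$ for all $s$.*

*Proof.* View $\mathcal E=e\,\mathcal O[\mathsf G^{\mathsf F}]\,e$ as a ring of functions of $s$, through the $\chi_s$. Let $\mathcal K$ be the ring of functions of $s$ given by $\mathcal O[Y]^W$. By 1.2 Proposition, $\mathcal K\subset\mathcal E$.

Every irreducible $\overline{\mathbb F}_q$-representation of $\mathsf G^{*\mathsf F}$ extends to an algebraic one [26, §13]. So $\mathcal K$ contains all $p$-Brauer characters, and hence the restriction to semisimple classes of every ordinary character $\chi$.

For $h\in\mathcal E$, the coefficient of $1$ in $h$ is
$$
|\mathsf G^{\mathsf F}|_p^{-1}\sum_s h(s)\,\mathrm{St}(s)^2/|C(s)|,
$$
so this sum is integral. Apply this to $h\chi$, for all $\chi$. We find that $h\,\mathrm{St}^2$, extended by zero, is an $\mathcal O$-combination of characters. Thus $h\,\mathrm{St}^2\in\mathcal K$. The values of $\mathrm{St}$ on semisimple elements are units, so it is invertible in the finite $\mathcal O$-algebra $\mathcal K$. Hence $\mathcal E=\mathcal K$. Now take $h=ege$. ∎

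## 2. Cuspidal types of depth zero

In this section and the next, $H$ is a connected reductive $F$-group, not necessarily quasi-split. It splits over a tame extension, and its Weyl group $\Omega$ satisfies $p\nmid2|\Omega|$. For a vertex $x$ of the reduced building, $H_x\supset H_{x,0}\supset H_{x,0+}$ denote its stabilizer in $H(F)$, the parahoric subgroup and the pro-unipotent radical.

### 2.1

Embed the centre $Z(H)$ in a tamely ramified *induced* torus $Z$, and set
$$
\widetilde H=(H\times Z)/Z(H),\qquad A=\widetilde H/H,\qquad \Delta=A(F)/A(F)_{0+}.
$$
Thus $\widetilde H$ has centre $Z$, the group $A$ is a torus, and $\Delta$ is finitely generated.

A *pair* $(S,\theta)$ consists of an elliptic, maximally unramified maximal torus $S\subset H$ and a depth zero character $\theta$ of $S(F)$, of finite order and $F$-non-singular in the sense of [17, §3.1]. The torus determines a vertex $x$. Put $\widetilde S=SZ$.

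As the tori are tame, $S(F)_{0+}=S(F)\cap\widetilde S(F)_{0+}$, and $\widetilde S(F)_{0+}$ maps onto $A(F)_{0+}$. So $\theta$ extends to a depth zero character $\tilde\theta$ of $\widetilde S(F)$, of finite order. Two such extensions differ by a character of $\Delta$ of finite order.

The lattices $X_*(Z)$ and $X_*(\widetilde S/Z)$ have bases permuted by $I$. Their $I$-coinvariants are therefore torsion-free, and those of the second have no non-zero Frobenius-fixed element, by ellipticity. The Kottwitz homomorphism now gives
$$
\widetilde S(F)=Z(F)\,\widetilde S(F)_0. \tag{2.1.1}
$$
Put $\widetilde J=Z(F)\widetilde H_{x,0}$ and $J=\widetilde J\cap H(F)=S(F)H_{x,0}$. These groups depend only on $x$, and $J$ is normal in $H_x$.

Non-singularity implies that $\pm R^{\tilde\theta}$ is a true cuspidal representation of $\widetilde H_{x,0}/\widetilde H_{x,0+}$. Extend it to a representation $\lambda_{\tilde\theta}$ of $\widetilde J$, letting $Z(F)$ act through $\tilde\theta$. Its restriction to $J$ depends only on $(S,\theta)$. The representation attached to the pair in [15, §3.4], [17, §3] is
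$$
\rho_{S,\theta}=\operatorname{Ind}_J^{H_x}\big(\lambda_{\tilde\theta}|_J\big).
$$

**Lemma.** *If $(S,\theta_1)$, $(S,\theta_2)$ are pairs and $\theta_1\equiv\theta_2\pmod{\mathfrak P}$, then $[\rho_{S,\theta_1}]_\ell=[\rho_{S,\theta_2}]_\ell$.*

*Proof.* Choose the extensions so that $\tilde\theta_1/\tilde\theta_2$ has $\ell$-power order. By [6, 4.2], the characters $R^{\tilde\theta_i}$ agree on $\ell$-regular elements. So the $\lambda_{\tilde\theta_i}$ have the same Brauer character. Reduction commutes with restriction and induction. ∎

### 2.2

Let $Y$ be the lattice of $I$-invariant cocharacters in the based root datum of $\widetilde H$. For every pair, the cocharacter lattice $X_*(\widetilde S)^I$ of the reduction of $\widetilde S$ is identified with $Y$, up to the action of $\Omega^I$. The Weyl group of the reductive quotient at $x$ is then a subgroup of $\Omega^I$. Define
$$
\mathcal B=\mathcal O[Y]^{\Omega^I}\otimes_{\mathcal O}\mathcal O[Z(F)/Z(F)_{0+}].
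$$
Each $\tilde\theta$ gives a homomorphism $b\mapsto b(\tilde\theta)$ from $\mathcal B$ to $\mathcal O$, by (1.1.1) on the first factor and by restriction on the second.

The ring $\mathcal B$ is graded by $\Delta$. An element of $Z(F)$ has its image as degree. The orbit sum of $\nu\in Y$ has as degree the image of $\nu$ under $Y\to X_*(A)^I\to A(F)_0/A(F)_{0+}$. For a character $\chi$ of $\Delta$ of finite order,
$$
b(\tilde\theta\chi)=\chi(a)\,b(\tilde\theta),\qquad b\in\mathcal B_a. \tag{2.2.1}
$$
So, for $b$ in the neutral component $\mathcal B_1$, we may write $b(\tilde\theta)=b(S,\theta)$. This value is invariant under conjugation of the pair.

### 2.3

**Proposition.** *Let $x$ be a vertex and $b\in\mathcal B_1$. Some element of $\mathcal O[H_x/H_{x,0+}]$ acts on $\rho_{S,\theta}$ as the scalar $b(S,\theta)$, for every pair with vertex $x$.*

*Proof.* By 1.2 Proposition, some $z\in\mathcal O[\widetilde J/\widetilde H_{x,0+}]$ acts on every $\lambda_{\tilde\theta}$ as $b(\tilde\theta)$. Write $z=\sum_a z_a$, with $z_a$ supported in the fibre over $a\in\Delta$. Since $\lambda_{\tilde\theta\chi}=\lambda_{\tilde\theta}\otimes\chi$, we have
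$$
\sum_a\chi(a)\,\lambda_{\tilde\theta}(z_a)=b(\tilde\theta)
$$
for all $\chi$ of finite order. Hence $z_1$ alone acts as $b(\tilde\theta)$, and it is supported in the image of $J$. The restriction $\rho_{S,\theta}|_J$ is a sum of the representations $\lambda|_J$ belonging to conjugates of $(S,\theta)$. So $z_1$ has the required property. ∎

### 2.4

Suppose that $H$ is quasi-split, and let $x$ be the special vertex defined by an $F$-pinning. We call it a *pinned vertex*. The reductive quotient of $\widetilde H_{x,0}$ has Weyl group $\Omega^I$, and its simple roots are the restrictions of the absolute simple roots. Since $Z$ is induced, these extend to a basis of the dual of $Y$. The hypothesis of 1.3 therefore holds.

In the adjoint group, a maximal torus of a rational Borel subgroup is induced, so the stabilizer of the special vertex $x$ is parahoric. It follows that $\widetilde H_x=\widetilde J$ and $H_x=J$.

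**Proposition.** *For each pair with pinned vertex $x$, there is a matrix coefficient $j_{S,\theta}$ of an irreducible component of $\rho_{S,\theta}$, with the following properties. We have $j_{S,\theta}(1)=1$. For each $g\in H_x$, there exists $b\in\mathcal B_1$ such that $j_{S,\theta}(g)=b(S,\theta)$ for all these pairs.*

*Proof.* On $\widetilde H_{x,0}$, the representation $\lambda_{\tilde\theta}$ is the $\chi_s$ of 1.3, where $s$ is the class of $\tilde\theta$. The idempotent $e$ is supported in the image of $H_{x,0}$. So $j_{S,\theta}(g)=\operatorname{tr}\rho_{S,\theta}(ege)$ is a coefficient of the unique component containing $\psi$, and it equals $1$ at the identity.

Write $g=zg_0$, with $z\in Z(F)$ and $g_0\in\widetilde H_{x,0}$. Then $j_{S,\theta}(g)=\tilde\theta(z)j_s(g_0)$. By 1.3 Proposition, this is $b(\tilde\theta)$ for some $b\in\mathcal B$ depending only on $g$. The value is unchanged when $\tilde\theta$ is twisted by a character of $\Delta$. By (2.2.1), we may replace $b$ by its neutral component. ∎

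### 2.5

**Proposition.** *Suppose $\ell\nmid|\Omega|$. Let $(S_1,\theta_1)$, $(S_2,\theta_2)$ have the same pinned vertex, and suppose $b(S_1,\theta_1)\equiv b(S_2,\theta_2)\pmod{\mathfrak P}$ for all $b\in\mathcal B_1$. After conjugating the second pair by an element of $\widetilde H(F)$, we have $S_1=S_2$ and $\theta_1\equiv\theta_2\pmod{\mathfrak P}$.*

*Proof.* Let $\beta_i:\mathcal B\to\overline{\mathbb F}_\ell$ be given by $\tilde\theta_i$. The image of $Z(F)$ has finite index in $\Delta$. So, for $a\in\Delta$, some power $a^n$ with $n\ge1$ is the image of an element $z\in Z(F)$. For $b,b'\in\mathcal B_a$, the elements $b^nz^{-1}$ and $b'b^{n-1}z^{-1}$ lie in $\mathcal B_1$. Hence $\beta_1(b)\neq0$ if and only if $\beta_2(b)\ne0$, and the ratio of these values depends only on $a$.

The ratios define a character of a subgroup of $\Delta$. Extend it to $\Delta$, and twist $\tilde\theta_2$ by its Teichmüller lift. We may then assume $\beta_1=\beta_2$.

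Let $s_1,s_2$ be corresponding elements of the dual finite group. By non-singularity, their centralizers are maximal tori $\mathsf T_i^*$. Their $\ell$-regular parts are conjugate, so we may take both equal to $s$. Let $\mathsf L$ be the centralizer of $s$, which is connected.

Let $D_i$ be a Sylow $\ell$-subgroup of $\mathsf L^{\mathsf F}$ containing the $\ell$-part of $s_i$. It normalizes a maximal torus of $\mathsf L$ [24, II, 5.19], and lies in that torus because $\ell\nmid|\Omega|$. The torus centralizes $s_i$, so it is $\mathsf T_i^*$. Thus $\mathsf T_i^*$ is the centralizer of $D_i$ in $\mathsf L$. By Sylow's theorem, the pairs $(\mathsf T_i^*,s)$ are rationally conjugate.

By duality, the reductions of the $\widetilde S_i$ are conjugate, together with the $\ell$-regular parts of the $\tilde\theta_i$. Maximally unramified tori at $x$ with the same reduction are conjugate under $\widetilde H_{x,0+}$ [15, §3.4]. We may therefore assume $\widetilde S_1=\widetilde S_2$, with the $\tilde\theta_i$ congruent on $\widetilde S_1(F)_0$. They are also congruent on $Z(F)$, and (2.1.1) completes the proof. ∎

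## 3. Tamely ramified parameters

We show that $\mathcal B_1$ also measures congruences of parameters.

### 3.1

We need a twisted form of Steinberg's theorem on regular elements [25]; compare [29]. The characteristic may divide the order of the twist, so we include a proof, along Steinberg's lines.

Let $M'$ be a simply connected semisimple group over an algebraically closed field, with a pinning $(B=TU,\dots)$ preserved by an automorphism $\tau$. Let $r$ be the number of $\tau$-orbits $O$ of simple roots. Let $\omega_O$ be the sum of the fundamental weights indexed by $O$. For a $\tau$-fixed dominant weight $\nu$, let $\chi_\nu$ be the trace on the Weyl module of $\nu$, on which $\tau$ acts fixing the highest vector. Set
$$
\chi=(\chi_{\omega_O})_O:M'\tau\longrightarrow\mathbb A^r.
$$

**Lemma.** *Each fibre of $\chi$ is irreducible and contains a dense $M'$-conjugacy class, along which $\chi$ is smooth. These classes consist exactly of the elements whose centralizer has dimension $r$, and all other centralizers are larger.*

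We call such elements *regular*.

*Proof.* Choose $\alpha_O\in O$ for each orbit, with root subgroup $u_O$ and standard reflection representative $n_O$. Put $\sigma(c)=\big(\prod_Ou_O(c_O)n_O\big)\tau$, for $c\in\mathbb A^r$.

A weight $\nu$ can contribute to the trace of $\sigma(c)$ only if $\nu-\tau\nu=\sum k_O\alpha_O$, where $k_O\alpha_O$ is the change of weight caused by the factor indexed by $O$. Averaging over $\tau$ gives $k_O=0$ for all $O$. So $\nu$ is $\tau$-fixed, and only the diagonal block of each factor matters. That block is a multiple of $c_O^{\langle\nu,\alpha_O^\vee\rangle}$, and vanishes if the exponent is negative.

It follows that $\chi_{\omega_O}(\sigma(c))$ is $\pm c_O$ plus a polynomial in those $c_{O'}$ for which $\omega_{O'}$ has smaller height than $\omega_O$. So $\chi\circ\sigma$ is an automorphism of $\mathbb A^r$. In particular, $\chi$ is smooth at some point of every fibre.

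Every element of $M'\tau$ is conjugate into $B\tau$ [26, 7.2], and $\chi(ut\tau)=\chi(t\tau)$. By comparison of highest terms, the $\chi_{\omega_O}$ generate the functions on $T/(1-\tau)T$ invariant under the $\tau$-fixed Weyl group. That group has $\tau$-fixed representatives. Each fibre is therefore the set of conjugates of a single coset $Ut\tau$, and is irreducible.

The semisimple parts of the elements of $Ut\tau$ are conjugate to one another. A reductive group, connected or not, has finitely many unipotent classes [23, I, 4.1]. So the fibre is a finite union of classes, and one of them is dense. This class meets the smooth locus of $\chi$, hence lies in it and has codimension $r$. ∎

### 3.2

Let $M$ be the dual group of $\widetilde H$ over $\mathcal O$, with pinned maximal torus $T$. Its derived group $M'$ is simply connected, and
$$
M/M'=\widehat Z,\qquad M/\widehat A=\widehat H,\qquad X^*(T)^I=Y.
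$$
Choose a generator $\tau$ of tame inertia, matched by class field theory with the isomorphism fixed in 1.1. Choose a Frobenius element with $\mathrm{Fr}\,\tau\,\mathrm{Fr}^{-1}=\tau^q$. The scheme of tame parameters of $\widetilde H$ is
$$
\widetilde X=\{(\sigma,\Phi)\in M\tau\times M\,\mathrm{Fr}:\ \Phi\sigma\Phi^{-1}=\sigma^q\}.
$$
Define $X$ in the same way from $\widehat H$. Let $\widetilde{\mathcal A}$ and $\mathcal A$ be their rings of conjugation-invariant functions.

The parameter $\varphi_{S,\theta}$ of a pair is the composite of the parameter of $\theta$ with the Langlands–Shelstad embedding ${}^LS\to{}^LH$ given by the canonical unramified $\chi$-data. We use the following facts from [15, §§3.4, 5.2] and [17, §4.1].

* The $\varphi_{S,\theta}$ are exactly the tame cuspidal parameters of $H$. The connected centralizer of $\varphi_{S,\theta}(I)$ is a torus.
* Stably conjugate pairs have the same parameter.
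* If $H$ is quasi-split, every pair is stably conjugate to one with a prescribed pinned vertex.

An extension $\tilde\theta$ likewise gives a lift $\varphi_{\tilde\theta}=(\sigma,\Phi)$ of $\varphi_{S,\theta}$ to $M$. The element $\sigma$ is semisimple, of finite order prime to $p$. Its centralizer in $M'$ is connected [26, 8.2], so it is a torus of dimension $r$. By cuspidality, $\Phi$ has finitely many fixed points on this torus.

**Lemma.** *There is a map $b\mapsto f_b$ from $\mathcal B$ to $\widetilde{\mathcal A}$ such that $f_b(\varphi_{\tilde\theta})=b(\tilde\theta)$ for all $\tilde\theta$.*

*Proof.* The embedding of [19, 2.6] takes $1\rtimes w$ into $M'\rtimes w$. So the image of $\varphi_{\tilde\theta}$ in ${}^LZ$ is the parameter of $\tilde\theta|_{Z(F)}$. As $Z$ is induced, Shapiro's lemma and class field theory attach to a tame parameter of $Z$, over any $\mathcal O$-algebra, a character of $Z(F)/Z(F)_{0+}$. Evaluating this character defines $f_b$ on the second factor of $\mathcal B$.

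Inertia preserves a positive system of roots of $S$, and the $\chi$-data are unramified. In [19, 2.5], we may therefore take the gauges to be $I$-invariant, and take the coset representatives within each $I$-orbit to differ by elements of $I$. The embedding then sends $1\rtimes w$ to $1\rtimes w$ for $w\in I$. Thus $\sigma=t\tau$, where $t\in T$ and $\tilde\theta$ define the same character of $Y$.

The functions $t\mapsto\chi_\nu(t\tau)$, for dominant $\nu\in Y$, form a basis of $\mathcal O[Y]^{\Omega^I}$, by triangularity. We send each to the function $\chi_\nu(\sigma)$ on $\widetilde X$. ∎

### 3.3

The next result is the main step on the Galois side.

**Proposition.** *Let $\tilde\theta_1,\dots,\tilde\theta_n$ be as above, on possibly different tori, and let $f\in\widetilde{\mathcal A}$. There exists $b\in\mathcal B$ with $f(\varphi_{\tilde\theta_i})=b(\tilde\theta_i)$ for all $i$.*

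*Proof.* Write $\varphi_{\tilde\theta_i}=(\sigma_i,\Phi_i)$, and let $\Lambda$ be the image of $\mathcal B$ in $\mathcal O^n$. The homomorphism $Z(F)\to\Lambda^\times$ gives a tame parameter $(\sigma_Z,\Phi_Z)$ of $Z$ over $\Lambda$. After conjugation, we may assume that $(\sigma_i,\Phi_i)$ lies above its $i$-th specialization.

Since $X^*(\widehat Z)$ is a permutation module, each $\omega_O$ lifts to $Y$. Use these lifts to define $\chi$ on $M\tau$. The points $\chi(\sigma_i)$ are then the specializations of a point $c\in\mathbb A^r(\Lambda)$.

Let $V$ be the $\Lambda$-scheme of regular elements $\sigma\in M\tau$ which lie above $\sigma_Z$ and satisfy $\chi(\sigma)=c$. Locally in the flat topology, the fibre above $\sigma_Z$ is $M'z\tau$ with $z$ central, so 3.1 Lemma applies. It shows that $V$ is smooth and surjective over $\Lambda$, and that each geometric fibre is a single $M'$-orbit. By the fibrewise criterion for flatness,
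$$
M'\times V\longrightarrow V\times_\Lambda V,\qquad(g,\sigma)\longmapsto(\sigma,g\sigma g^{-1}) \tag{3.3.1}
$$
is faithfully flat. In characteristic zero it is smooth.

Let $\mathcal V$ be the $\Lambda$-scheme of points $(\sigma,\Phi)$ of $\widetilde X$ with $\sigma\in V$ and $\Phi$ above $\Phi_Z$. We show that $\mathcal V\to V$ is faithfully flat. Choose a lift $\Phi_0\in M(\Lambda)\,\mathrm{Fr}$ of $\Phi_Z$, which exists because $T\to\widehat Z$ splits. For $\sigma\in V$, put $\sigma'=\Phi_0^{-1}\sigma^q\Phi_0$. This lies above $\sigma_Z$.

Let $N$ be a common multiple, prime to $p$, of the orders of the $\sigma_i$. The identities
$$
\sigma^N=1,\qquad\chi(\sigma')=c
$$
hold on the generic fibre of $V$, where $\sigma$ is conjugate to some $\sigma_i$. By flatness, they hold on $V$. The first shows that $\sigma^q$ and $\sigma$ have the same centralizer, so $\sigma'$ is regular. Thus $\sigma'\in V$.

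Now $(\sigma,\Phi_0g)$ lies in $\mathcal V$ exactly when $g\in M'$ and $g\sigma g^{-1}=\sigma'$. So $\mathcal V\to V$ is a base change of (3.3.1). We conclude that $\mathcal V$ is faithfully flat over $\Lambda$, with reduced generic fibre.

Consider a geometric point of $\mathcal V$ above the $i$-th point of $\Lambda[1/\ell]$. After conjugation, it is $(\sigma_i,t\Phi_i)$, with $t$ in the centralizer of $\sigma_i$ in $M'$. On this torus, $1-\Phi_i$ has finite kernel and so is surjective. The point is therefore conjugate to $(\sigma_i,\Phi_i)$.

It follows that the tuple $\big(f(\varphi_{\tilde\theta_i})\big)_i$ lies in $\Lambda[1/\ell]$, and that its pull-back to $\mathcal V$ is the regular function $f|_{\mathcal V}$. By faithful flatness, the tuple lies in $\Lambda$. ∎

### 3.4

We now descend from $\widetilde H$ to $H$.

**Proposition.**

1. *For $b\in\mathcal B_1$, there exists $f\in\mathcal A$ with $f(\varphi_{S,\theta})=b(S,\theta)$ for all pairs.*
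2. *Given $f\in\mathcal A$ and pairs $(S_1,\theta_1)$, $(S_2,\theta_2)$, there exists $b\in\mathcal B_1$ with $f(\varphi_{S_i,\theta_i})=b(S_i,\theta_i)$ for $i=1,2$.*

*Proof.* Multiplying $(\sigma,\Phi)$ by $(a,a')\in\widehat A^2$ multiplies $\Phi\sigma\Phi^{-1}\sigma^{-q}$ by
$$
\partial(a,a')=\mathrm{Fr}(a)-(1+\tau+\dots+\tau^{q-1})a+(1-\tau^q)a',
$$
written additively. Modulo $(1-\tau^q)\widehat A=(1-\tau)\widehat A$, this is the isogeny $\mathrm{Fr}-q$. So $\partial$ is a surjection of tori, and $\widetilde X\to X$ is a torsor under the diagonalizable group $\ker\partial$. Thus $\mathcal A$ is the ring of invariants of $\ker\partial$ in $\widetilde{\mathcal A}$.

The points of finite order of $\ker\partial$ are schematically dense, and each is the parameter of a character $\chi$ of $\Delta$. Such a point multiplies $f_b$ by $\chi(a)$, for $b\in\mathcal B_a$. This proves (1).

For (2), choose extensions $\tilde\theta_i$, and an open subgroup $Z'$ of finite index in $Z(F)$ on which both are trivial. Its image $\Delta'$ has finite index in $\Delta$. Apply 3.3 Proposition to $f$ and the finitely many $\tilde\theta_i\chi$, where $\chi$ is a character of $\Delta/\Delta'$. We obtain $b\in\mathcal B$ with $b(\tilde\theta_i\chi)=f(\varphi_{S_i,\theta_i})$ for all $i$ and $\chi$.

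Averaging over $\chi$, we may discard the homogeneous components of $b$ whose degree is not in $\Delta'$. Multiply each remaining component by an element of $Z'$ of inverse degree. This changes neither value, and puts $b$ in $\mathcal B_1$. ∎

## 4. Main Theorem

We pass to arbitrary depth. Let $G'$ be an inner form of $G$.

### 4.1

A *generic sequence* $\Psi$ is the positive depth part of a cuspidal datum of Yu [30]. It consists of tame twisted Levi subgroups $H=G^0\subset\dots\subset G^d=G'$, with $Z(H)/Z(G')$ anisotropic, and characters $\mu_i$ of $G^i(F)$, of depths $r_i$, satisfying Yu's conditions. We take the $\mu_i$ to have finite order and to be trivial on the simply connected covers of the derived groups.

For a vertex $x$ of $H$, put
$$
K=H_x\,G^1_{x,r_0/2}\cdots G^d_{x,r_{d-1}/2}.
$$
Let $K^1$ be the normal pro-$p$ subgroup obtained on replacing $H_x$ by $H_{x,0+}$. Then $K/K^1=H_x/H_{x,0+}$.

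Yu's construction, with the quadratic twist of [10], gives a representation $\kappa$ of $K$ with finite image. Its restriction $\eta$ to $K^1$ is irreducible. If $\rho$ is an irreducible representation of $K/K^1$ which is cuspidal on $H_{x,0}$, then
$$
\pi(\Psi,x,\rho)=c\text{-}\!\operatorname{Ind}_K^{G'(F)}\kappa\otimes\rho
$$
is irreducible and cuspidal. The same holds over $\overline{\mathbb F}_\ell$ [9, §3]. Computing the reduction with an induced lattice, as we may [27, II.5.11], we get:

**(4.1.1)** *Every irreducible component of $[\pi(\Psi,x,\rho)]_\ell$ contains the reduction of $\eta$.*

The argument for the next lemma comes from the proof of exhaustion in [8].

**Lemma.** *Let $\pi$ be an irreducible cuspidal representation of $G'(F)$ containing $\kappa\otimes\rho$, where $\rho$ is an irreducible representation of $K/K^1$. Then $\rho$ is cuspidal on $H_{x,0}$, and $\pi\cong\pi(\Psi,x,\rho)$.*

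*Proof.* Suppose that $\rho$ is not cuspidal. There is then a non-central cocharacter $\nu$ of a maximal split torus of $H$, whose apartment contains $x$, such that $H_{x,0}\cap N$ fixes a non-zero vector of $\rho$. Here $N$ is the unipotent radical in $G'(F)$ defined by $\nu$. We may take $\nu$ in general position in the split centre of its $H$-centralizer.

For a point $y$ of the apartment, let $\hat\mu_y$ be Yu's character of
$$
K_y^+=H_{y,0+}\,G^1_{y,r_0/2+}\cdots G^d_{y,r_{d-1}/2+}.
$$
Take $y$ close to $x$ in the direction of $\nu$. Then $K_y^+=K_x^+(K\cap N)$. The character $\hat\mu_y$ extends $\hat\mu_x$ and is trivial on $K\cap N$.

The group $K_x^+$ acts on $\kappa$ through $\hat\mu_x$. In each symplectic space underlying $\kappa$, the positive $\nu$-weights span an isotropic subspace $E$. The group $H_{x,0}\cap N$ acts unipotently on $E$ and trivially on $E^\perp/E$. It therefore fixes the $E$-invariant vectors of the Heisenberg–Weil representation [11, 2.4]. So $\kappa$ has a non-zero $(K\cap N)$-fixed vector, and $\pi$ contains $\hat\mu_y$.

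Our choice of $y$ is generic in the sense of [18]. By [18, Theorem 6.3], the $\hat\mu_y$-isotypic subspace of $\pi$ injects into the Jacquet module $\pi_N$. This contradicts cuspidality. The last assertion follows from Frobenius reciprocity. ∎

### 4.2

We recall the correspondence. A cuspidal parameter $\varphi$ determines a tame elliptic torus $S$, a character $\vartheta$ of $S(F)$, and a stable class of embeddings $j:S\to G'$. Each $j$ gives a generic sequence $\Psi_j$ and a factorization $\vartheta=\theta\prod_i\mu_i|_{jS(F)}$, in which $(jS,\theta)$ is a pair in the bottom group of $\Psi_j$. Write $x_j$ for its vertex. By definition,
$$
\pi(\varphi,G')=\bigoplus_j\pi(\Psi_j,x_j,\rho_{jS,\theta}), \tag{4.2.1}
$$
where $j$ ranges over rational conjugacy classes. The sum is not empty, since $S$ is elliptic.

In [10, §4] and [17, §4], the $\chi$-data for the roots outside $H$ are inflated from data that depend only on $\Psi$. The embedding ${}^LS\to{}^LG$ therefore factors through an embedding of ${}^LH$ that does not depend on $S$ [16, §6]. Twisting by the parameter of $\prod\mu_i$ gives an $L$-homomorphism
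$$
\iota_\Psi:\widehat H\rtimes\mathcal W_F\longrightarrow{}^LG,
$$
defined over $\mathcal O$ and with finite image on $\mathcal W_F$. It has the following properties.

**(4.2.2)** *It identifies $\widehat H$ with a Levi subgroup of $\widehat G$, equal to the centralizer of $\iota_\Psi(P)$.*

**(4.2.3)** *The representation $\pi(\Psi,x,\rho)$ lies in $\Pi(\varphi,G')$ if and only if $\rho$ occurs in $\rho_{S,\theta}$, for a pair in $H$ with vertex $x$ such that $\iota_\Psi\circ\varphi_{S,\theta}$ is conjugate to $\varphi$.*

**(4.2.4)** *Some member of $\Pi(\varphi,G)$ arises from a sequence $\Psi$ in which $H$ is quasi-split.*

The "only if" in (4.2.3) is the uniqueness theorem for Yu data, [13, Theorem 6.6] with [15, §3.5]. Statement (4.2.4) follows from the transfer of tori to the quasi-split group [15, §3.2], applied to a maximal torus in a rational Borel subgroup of the quasi-split form of $H$.

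### 4.3

Fix $\Psi$, and let $\alpha=\iota_\Psi|_P$. Let $X$ and $\mathcal A$ be as in 3.2, for the bottom group $H$ of $\Psi$. The following reduction is an instance of the method of [4].

**Lemma.** *The parameters whose restriction to $P$ is conjugate to $\alpha$ form an open and closed subscheme $X^\alpha$ of the moduli scheme. Composition with $\iota_\Psi$ identifies the ring of invariant functions on $X^\alpha$ with $\mathcal A$.*

*Proof.* We use [4, Appendix A]. The scheme of homomorphisms from a finite $p$-group to $\widehat G$ over $\mathcal O$ is a disjoint union of orbits. The centralizers are smooth, with finite étale component groups. By (4.2.2), the orbit of $\alpha$ is therefore $\widehat G/\widehat H$.

Restriction to $P$ gives an equivariant map $X^\alpha\to\widehat G/\widehat H$. If $\varphi|_P=\alpha$, then $w\mapsto\varphi(w)\iota_\Psi(w)^{-1}$ centralizes $\alpha$, and so is a tame cocycle with values in $\widehat H$. The fibre over the base point is thus $X$. Hence $X^\alpha=\widehat G\times^{\widehat H}X$, and the result follows. ∎

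The characteristic function of $X^\alpha$ lies in $\mathcal A_G$. So congruent parameters have conjugate restrictions to $P$.

### 4.4

We prove the implication $\Rightarrow$. Suppose $\varphi_1\equiv\varphi_2\pmod{\mathfrak a}$. Choose $\Psi$ for $\varphi_1$ as in (4.2.4), and a pinned vertex $x$ of $H$.

By 4.3, both $\varphi_i$ factor, up to conjugacy, through $\iota_\Psi$ and a tame parameter of $H$. This tame parameter has the same centralizer as $\varphi_i$, so it is cuspidal. By 3.2, it is $\varphi_{S_i,\theta_i}$, for a pair with vertex $x$. Now 4.3 Lemma and 3.4 Proposition (1) give
$$
b(S_1,\theta_1)\equiv b(S_2,\theta_2)\pmod{\mathfrak a},\qquad b\in\mathcal B_1. \tag{4.4.1}
$$

Let $j_i=j_{S_i,\theta_i}$ be the coefficient of 2.4 Proposition, and let $\rho_i$ be the component to which it belongs. The $j_i$ take values in $\mathcal O$ and, by (4.4.1), are congruent modulo $\mathfrak a$.

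Choose an $\mathcal O$-valued coefficient $k$ of $\kappa$ with $k(1)=1$. Extend the function $kj_i$ on $K$ by zero to a function $c_i$ on $G(F)$. This is a coefficient of $\pi_i=\pi(\Psi,x,\rho_i)$, which lies in $\Pi(\varphi_i,G)$ by (4.2.3). We have $c_i(1)=1$ and $c_1\equiv c_2\pmod{\mathfrak a}$, as required.

### 4.5

We prove the converse. Let $\pi_i\in\Pi(\varphi_i,G')$, and write $\pi_1=\pi(\Psi,x,\rho_1)$. Let $e_\eta$ be the idempotent of $\eta$. It has coefficients in $\mathcal O$, because $K^1$ is a pro-$p$ group.

**Lemma.** *Suppose that $\pi_2$ contains $\eta$, and let $f\in\mathcal A_G$. There exists $\xi\in e_\eta\,\mathcal O[K/\ker\eta]$ which acts on the $\eta$-isotypic subspace of $\pi_i$ as the scalar $f(\varphi_i)$, for $i=1,2$.*

*Proof.* That subspace is a sum of representations $\kappa\otimes\rho$. By 4.1 Lemma and (4.2.3), each such $\rho$ occurs in some $\rho_{S,\theta}$, where the pair has vertex $x$ and $\iota_\Psi\circ\varphi_{S,\theta}$ is conjugate to $\varphi_i$.

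For $b\in\mathcal B_1$, the value $b(S,\theta)$ depends only on $i$, by 3.4 Proposition (1) and 4.3 Lemma. By 3.4 Proposition (2), we may choose $b$ so that this value is $f(\varphi_i)$. Then 2.3 Proposition gives an element $\sum_h a_hh$ of $\mathcal O[K/K^1]$ which acts on each $\rho$ as $f(\varphi_i)$.

Lift each $h$ to $K$. The algebra $e_\eta\,\mathcal O[K^1/\ker\eta]$ is the full endomorphism ring of a $K$-stable lattice in $\kappa$. So it contains an element $u_h$ acting as $\kappa(h)^{-1}$. Then $u_hh$ acts on $\kappa\otimes\rho$ as $1\otimes\rho(h)$. We take $\xi=\sum_h a_hu_hh$. ∎

Now suppose $\pi_1\equiv\pi_2\pmod{\mathfrak a}$, with coefficients $c_1,c_2$. Let $G'(F)$ act on functions by right translation. The reduction of $c_1$ modulo $\mathfrak P$ generates a non-zero quotient of the reduction of a lattice in $\pi_1$. By (4.1.1), this quotient is not annihilated by $e_\eta$.

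There is therefore $g\in G'(F)$ such that $c_1'=e_\eta g\,c_1$ takes a unit value. Put $c_2'=e_\eta g\,c_2$. Then $c_1'\equiv c_2'\pmod{\mathfrak a}$, so $c'_2\neq0$ and $\pi_2$ contains $\eta$. For $f\in\mathcal A_G$, applying the element $\xi$ of the lemma gives
$$
f(\varphi_1)\,c_1'\equiv f(\varphi_2)\,c_2'\equiv f(\varphi_2)\,c_1'\pmod{\mathfrak a}.
$$
Evaluating where $c_1'$ is a unit, we get $f(\varphi_1)\equiv f(\varphi_2)\pmod{\mathfrak a}$. The Main Theorem is proved. ∎

### 4.6

We prove the Corollary. Let $\pi_i\in\Pi(\varphi_i,G')$, and suppose that $[\pi_1]_\ell$ and $[\pi_2]_\ell$ have a common component. By (4.1.1), this component contains the reduction of $\eta$, so $\pi_2$ contains $\eta$. The element $\xi$ of 4.5 Lemma acts on the isotypic subspace of the common component by the reductions of both $f(\varphi_1)$ and $f(\varphi_2)$. Hence $\varphi_1\equiv\varphi_2\pmod{\mathfrak P}$. This gives one implication in each part.

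Conversely, suppose $\varphi_1\equiv\varphi_2\pmod{\mathfrak P}$. The coefficients $c_1,c_2$ of 4.4 have the same non-zero reduction. It generates a common quotient of the reductions of lattices in $\pi_1$ and $\pi_2$. This proves (1).

If $\ell\nmid|\Omega_G|$, then (4.4.1) and 2.5 Proposition allow us to take $S_1=S_2$ and $\theta_1\equiv\theta_2\pmod{\mathfrak P}$. The sums (4.2.1) for $\varphi_1$ and $\varphi_2$ then run over the same embeddings $j$, and may be formed with the same $\Psi_j$ and $x_j$. By 2.1 Lemma, corresponding terms have the same reduction. This proves (2). ∎

### 4.7

Finally, we show that part (2) of the Corollary fails without its hypothesis. Let $G$ be the unramified unitary group in three variables over $\mathbb Q_5$, and take $\ell=3$. At a hyperspecial vertex $x$, the reductive quotient is $\mathrm U_3(\mathbb F_5)$. It has elliptic tori whose groups of points are $(\mathbb Z/6)^3$ and $\mathbb Z/126$.

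On the first, take $\theta_1=(1,\omega,\omega^2)$, with $\omega$ of order $3$. On the second, take $\theta_2$ of order $9$. Both characters are in general position. They define cuspidal parameters $\varphi_1,\varphi_2$, and irreducible cuspidal representations of $\mathrm U_3(\mathbb F_5)$ of dimensions $84$ and $144$.

The $\theta_i$ have $3$-power order, so the two Bessel functions are congruent modulo $\mathfrak P$, by 1.3 Proposition. Extending them by zero and applying the Main Theorem, we get $\varphi_1\equiv\varphi_2\pmod{\mathfrak P}$.

In each sum (4.2.1), exactly one term is induced from $G_x$, and the others have no $G_{x,0+}$-fixed vector. The spaces of $G_{x,0+}$-fixed vectors thus have dimensions $84$ and $144$. These dimensions are preserved by reduction, so $[\pi(\varphi_1,G)]_\ell\neq[\pi(\varphi_2,G)]_\ell$.
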